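# Multiaxial Instantons and the Tails of the Passive Scalar Distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find, up to a bounded factor, the probability distribution function (PDF) of a pumped passive scalar at values of order $\ell=\ln{\rm Pe}$. The velocity is any isotropic renewing linear flow in $d$ dimensions, including the white-in-time one, and diffusion is taken into account. We prove that the tail is formed by $d-1$ instantons, which replace one another as the value of the scalar grows. The $k$-th instanton stretches $k$ directions equally fast, and the fluctuations around it give the factor $\ell^{-k^2/2}$. The transitions are of second order. Whatever the velocity statistics, they occur when $\langle e^{z\theta}\rangle$ grows as ${\rm Pe},{\rm Pe}^3,{\rm Pe}^6,\dots$. For the white velocity we give all the branches in closed form. The formula of Falkovich, Kolokolov, Lebedev and Migdal is the first branch, and for $d\ge3$ it holds exactly up to an explicit threshold.

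## I. Introduction

A large value of a stirred scalar records an exceptional history of the flow: a parcel of fluid has escaped mixing for a long time and has kept accumulating the scalar. Falkovich, Kolokolov, Lebedev and Migdal [1] proposed to find such histories as saddle points (instantons) of a path integral. Here we determine the optimal history in their main example, together with the contribution of the fluctuations around it.

The scalar obeys
$$
\partial_t\theta+\sigma_{\alpha\beta}(t)r_\beta\nabla_\alpha\theta-\kappa\triangle\theta=\phi,\qquad {\rm tr}\,\sigma=0, \tag{1.1}
$$
in dimension $d\ge2$. The pumping $\phi$ is Gaussian, independent of $\sigma$, and has covariance $\delta(t_1-t_2)\chi(r_{12})$ with $\chi(0)=P_2$. We take $\chi$ to be a fixed continuous function of $r/L$ such that, for some $0<\beta<1$,
$$|\chi(r)|\le C(L/r)^\beta,\qquad \chi(0)-\chi(r)\le C(r/L)^\beta .$$
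We study the steady-state PDF ${\cal P}$ of
$$
\theta_\Lambda=\frac{\Lambda^d}{\pi^{d/2}}\int d{\bf r}\,e^{-\Lambda^2r^2}\theta(0,{\bf r}).
$$
Both the single-point value ($\Lambda=\infty$, $\kappa>0$) and the case without diffusion ($\kappa=0$, $\Lambda<\infty$) are allowed. With the unit of time chosen below, the large parameter is
$$
\ell=\ln{\rm Pe},\qquad {\rm Pe}=L/r_0,\qquad r_0^2=\Lambda^{-2}+\kappa .
$$

For a white Gaussian strain of intensity $D$, the instanton of [1] gives
$$
-\frac1\ell\ln{\cal P}(a\ell)\simeq\frac d2\left[\sqrt{1+(d-1)Da^2/P_2}-1\right], \tag{1.2}
$$
in agreement with [2–4]. Bernard, Gawędzki and Kupiainen [5] related the far tail, for white strain and $\kappa=0$, to a Schrödinger operator on $SL(d)/SO(d)$. They found that its slope differs from that of (1.2) when $d\ge3$, because different pairs of trajectories are correlated.

Balkovsky and Fouxon [6] treated a finite correlation time and diffusion for $d=2,3$, heuristically, through the Cramér function of the stretching exponents. The exponential order of our answer in these dimensions is implicit in their scheme. They also noticed, for a decaying scalar, that the saddle point can reach a boundary where two exponents coincide. What we add is a proof in every dimension, the universal location of the transitions, and the sharp order of the prefactor.

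Let us specify the flows. From now on $t\ge0$ is counted backward, and $M(t,s)\in SL(d)$ carries separations from time $-s$ to the earlier time $-t$. We assume three properties.

1. *Renewal.* The pieces $\{M(t,n-1),\ n-1\le t\le n\}$, $n=1,2,\dots$, are independent and identically distributed (i.i.d.).
2. *Isotropy.* The law of a piece is invariant under $M\to uMu^T$, $u\in SO(d)$.
3. *Moments.* The variable $Y_n=\sup_{n-1\le s\le t\le n}\|M(t,s)\|$ has all moments, and $M(1,0)$ is not almost surely a rotation.

The white strain, in the Stratonovich sense, has these properties. Neither Gaussianity nor time reversibility is required.

Let $e^{\rho_1+\dots+\rho_j}$ be the factor by which $M(1,0)$ changes the volume spanned by the first $j$ coordinate vectors. The generalized Lyapunov exponent is
$$w(\mu)=\ln\Big\langle\exp\sum_j\mu_j\rho_j\Big\rangle .$$
Put $q_k=k(k-1)/2$. For $q=q_k+k\gamma$, with $0\le\gamma\le1$ and $1\le k\le d-1$, define
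$$
\mu(q)=-(\gamma+k-1,\ \gamma+k-2,\ \dots,\ \gamma,\ 0,\dots,0),\qquad E(q)=-w(\mu(q)),\qquad h(q)=E'(q). \tag{1.3}
$$
We shall see that $a(q)=\sqrt{2P_2E(q)}/h(q)$ increases from $0$ to $\infty$ on $0\le q\le q_d$. We set
$$
a_k=a(q_k),\qquad I(a)=\max_{0\le q\le q_d}\left[a\sqrt{2E(q)/P_2}-q\right]. \tag{1.4}
$$
The sign $\asymp$ means that the ratio of the two sides stays between positive constants for all large $\ell$. The constants do not depend on $\kappa$, $\Lambda$ or $L$. We prove the following statements.

**(A)** Uniformly for $a$ in compact subsets of $(a_k,a_{k+1})$,
$$
{\cal P}(\pm a\ell)\asymp\ell^{-k^2/2}e^{-\ell I(a)} . \tag{1.5}
$$
For every $a>0$, $-\ell^{-1}\ln{\cal P}(a\ell)\to I(a)$. The derivative $I'$ is continuous, and $I''$ jumps at $a_2,\dots,a_{d-1}$.

**(B)** If $P_2z^2/2=E(q)$, then uniformly for $q$ in compact subsets of $(q_k,q_{k+1})$,
$$
\langle e^{z\theta_\Lambda}\rangle\asymp\ell^{-(k^2-1)/2}\,{\rm Pe}^{\,q}. \tag{1.6}
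$$

**(C)** Fix $q\in(q_k,q_{k+1})$ and condition on $\theta_\Lambda=a(q)\ell$. Let $m=\lfloor\zeta\ell/h(q)\rfloor$ with fixed $0<\zeta<1$. Then the logarithms of the singular values of $M(m,0)$, divided by $m$, converge in probability to $x_j=\partial_jw(\mu(q))$, and
$$
x_1=\dots=x_k=h(q)>x_{k+1}>\dots>x_d . \tag{1.7}
$$

Section II proves these statements. Section III evaluates them for the white strain and compares the answer with (1.2).

## II. Passive Scalar Advected by an Isotropic Renewing Flow

For a fixed flow, $\theta_\Lambda$ is the time integral of the pumping averaged over a Gaussian blob. The blob is the law of a diffusing particle run backward from the smoothing kernel. The separation of two independent such particles has covariance
$$
\Sigma_t=\Lambda^{-2}M(t,0)M(t,0)^T+4\kappa\int_0^t ds\,M(t,s)M(t,s)^T . \tag{2.1}
$$
Hence $\theta_\Lambda$ is conditionally Gaussian with variance $P_2T$, where
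$$
T=\int_0^\infty V_t\,dt,\qquad V_t=\frac1{P_2}\int\frac{d\xi}{(2\pi)^{d/2}}\,e^{-\xi^2/2}\chi(|\Sigma_t^{1/2}\xi|). \tag{2.2}
$$
We call $T$ the lifetime of the blob. Since $\chi$ is positive definite, $0<V_t\le1$. The bounds on $\chi$ give, for $0<\delta\le\beta$,
$$
V_t\le C\,(L^2/\|\Sigma_t\|)^{\beta/2},\qquad 1-V_t\le C\,(\|\Sigma_t\|/L^2)^{\delta/2}. \tag{2.3}
$$
For the first bound, keep only the component of $\xi$ along the longest axis of $\Sigma_t$ and use $\beta<1$. Our task is now to estimate $\Pr(T>t)$. We shall often use $\|M^{-1}\|\le\|M\|^{d-1}$.

### A. Multiaxial Instantons

For $B\in GL(k)$ write $B=uR$, with $u$ orthogonal and $R$ upper triangular with positive diagonal. Put
$$
\Delta_\mu(B)=\prod_jR_{jj}^{\mu_j},\qquad \Phi_\mu(B)=\int_{SO(k)}du\,\Delta_\mu(Bu).
$$
We need two classical facts.

* The spherical function $\Phi_\mu$ is symmetric in the variables $\mu_j-j$ (Harish-Chandra; see [7]).
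* As $u$ runs over the rotations, the vector $(\ln R_{jj}(Bu))_j$ fills the convex hull of all permutations of the logarithms of the singular values of $B$ (Kostant [8]).

By isotropy, $e^{w(\mu)}=\langle\Phi_\mu(M(1,0))\rangle$. Thus $w$ is symmetric in the variables $\mu_j-j$. This symmetry has been used for isotropic flows in [9].

If $M\in SL(d)$ is not a rotation, Kostant's polytope has interior points in the hyperplane $\sum\rho_j=0$. The analytic map $u\mapsto(\ln R_{jj}(Mu))_j$ then has rank $d-1$ almost everywhere. So the law of $\rho$ has an absolutely continuous component on this hyperplane. Consequently $w$, which is finite and analytic by property 3, has a positive definite Hessian there. It is constant along $(1,\dots,1)$.

Symmetry and strict convexity imply that $\partial_iw-\partial_jw$ has the sign of $(\mu_i-i)-(\mu_j-j)$. At the point (1.3),
$$
\mu_j-j=-(k+\gamma)\quad(j\le k),\qquad \mu_j-j=-j\quad(j>k).
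$$
Also $E'=(x_1+\dots+x_k)/k$. This proves (1.7) for $0\le\gamma<1$. In particular $h=x_1$ is continuous in $q$. Since $\sum x_j=0$, we have $h>0$ for $q<q_d$, while $h(q_d)=0$.

Let $H$ be the Hessian of $w$ at $\mu(q)$. On the $k$-th interval,
$$E''=-k^{-2}\sum_{i,j\le k}H_{ij}<0 .$$
At $q=q_k$, with $2\le k\le d-1$, the upper $k\times k$ block of $H$ is invariant under permutations, and $H_{11}>H_{12}$. The right and left values of $-E''$ are therefore
$$H_{12}+\frac{H_{11}-H_{12}}{k}\qquad\text{and}\qquad H_{12}+\frac{H_{11}-H_{12}}{k-1},$$
and they differ.

Thus $z(q)=\sqrt{2E(q)/P_2}$ is increasing and strictly concave, and $a(q)=1/z'(q)$ increases from $0$ to $\infty$. The maximum in (1.4) is attained where $a(q)=a$, and $I'(a)=z(q)$. The assertions of (A) about $I'$ and $I''$ follow.

Next we pass to the moving frame, as in [10]. Set $F_0=1$ and $M(n,n-1)F_{n-1}=F_nR_n$, with $F_n\in SO(d)$ and $R_n$ upper triangular with positive diagonal. By renewal and isotropy, the pairs $(R_n,Y_n)$ are i.i.d. Moreover $M(j,i-1)=F_jR_j\cdots R_iF_{i-1}^T$.

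Let $\langle\cdot\rangle_q$ denote the average in which every step carries the weight $e^{E(q)}\Delta_{\mu(q)}(R_n)$. The pairs remain i.i.d., $Y_n$ keeps all its moments, and $\langle\ln(R_n)_{jj}\rangle_q=x_j$. We call this ensemble the $k$-axial instanton. In the rest of the section $k$ is fixed and $q$ stays in a compact subset of $(q_k,q_{k+1})$. All constants are uniform there.

We shall need a bound on triangular products. Let $Z_m$ be i.i.d. triangular matrices whose entries and inverse diagonal entries have all moments. Suppose the mean logarithms of their positive diagonal entries are at most $x$. Then, for any $\epsilon>0$ and all small $\delta>0$,
$$
\langle\|Z_m\cdots Z_1\|^\delta\rangle_q\le Ce^{\delta(x+\epsilon)m}. \tag{2.4}
$$
Indeed, $|\cdot|^\delta$ is subadditive. The $\delta$-moments of the entries of the product are thus bounded by the entries of the $m$-th power of the matrix $\langle|Z_{ij}|^\delta\rangle_q$. That matrix is triangular, with diagonal at most $e^{\delta x+O(\delta^2)}$. The same holds for the reversed product.

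### B. Fluctuations Around the Instanton

Split $R_m$ into blocks of sizes $k$ and $d-k$:
$$
R_m=\begin{pmatrix}b_m&v_m\\0&b'_m\end{pmatrix},\qquad b[i,j]=b_j\cdots b_i,\qquad B_n=b[1,n].
$$
The product $b'[i,j]$ is defined likewise, and empty products are unit matrices. The matrix $B_n$ describes the deformation of a $k$-dimensional material element, initially in the plane $\Pi$ of the first $k$ coordinates. We measure its size with
$$f(B)=\exp(-{\rm tr}\,B^TB).$$

We use Harish-Chandra's inversion formula [7] in the following form. Put $\mu_j^0=j-(k+1)/2$ and $\nu_{ij}=\nu_i-\nu_j$. Let $F$ be continuous and square integrable on $GL(k)$, and invariant under left and right multiplication by $O(k)$. If both integrals converge absolutely, then
$$
\hat F(\nu)=\int dB\,F\,\Phi_{\mu^0-i\nu},\qquad
F=c_k\int_{\mathbb R^k}d\nu\,\hat F(\nu)\,\Phi_{\mu^0+i\nu}\prod_{i<j}\nu_{ij}\tanh\frac{\pi\nu_{ij}}2 .
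$$
Here $dB$ is the Haar measure and $c_k>0$.

Take $F=|\det B|^{\gamma+(k-1)/2}f(B)$, which is square integrable for $\gamma>0$. In the coordinates $B=uR$ the Haar measure is proportional to $du\prod_jR_{jj}^{-j}\prod_{i\le j}dR_{ij}$. So $\hat F$ factorizes into the integrals $\int_0^\infty dr\,r^{\gamma-1-i\nu_j}e^{-r^2}$. Dividing by the power of the determinant, we get
$$
f(B)=c'_k\int d\nu\,G(\nu)\,\Phi_{\mu+i\nu}(B),\qquad
G(\nu)=\prod_j\Gamma\Big(\frac{\gamma-i\nu_j}2\Big)\prod_{i<j}\nu_{ij}\tanh\frac{\pi\nu_{ij}}2 . \tag{2.5}
$$
Here $c'_k>0$, and $\mu$ consists precisely of the first $k$ components of $\mu(q)$.

Call a functional of the flow *invariant* if it is unchanged when the flow is conjugated by a rotation acting only in $\Pi$. The variables $Y_m$, the norms of $b[i,j]^{\pm1}$ and $b'[i,j]$, and the singular values of $M$ are invariant.

Let $\psi\ge0$ and $X\in\mathbb R$ be invariant functions of the pairs $(R_m,Y_m)$ with $m$ in a set $J\subset\{1,\dots,n\}$. Conjugation by $u\in SO(k)$ preserves the law of the flow, leaves $\psi$ and $X$ unchanged, and turns $\Delta_\mu(B_n)$ into $\Delta_\mu(B_nu)$. We may therefore replace $\Phi$ by $\Delta$ under the average. Since $\sum\mu_j=-q$, Eq. (2.5) gives
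$$
\langle\psi f(e^{-X}B_n)\rangle=c'_ke^{-nE}\int d\nu\,G(\nu)\,
\Big\langle\psi\,e^{qX}\exp\Big(i\sum_{j\le k}\nu_j[\ln(B_n)_{jj}-X]\Big)\Big\rangle_q . \tag{2.6}
$$

Each step outside $J$ contributes the independent factor $\omega(\nu)=\langle\exp(i\sum_{j\le k}\nu_j\rho_j)\rangle_q$. Since $k<d$, the law of $(\rho_1,\dots,\rho_k)$ has an absolutely continuous component. Hence
$$
|\omega(\nu)|\le e^{-c\min(|\nu|^2,1)},\qquad\text{while}\qquad |G(\nu)|\le C|\nu|^{k(k-1)}e^{-|\nu|/2}.
$$
It follows that $\int d\nu\,|G||\omega|^N\le C(1+N)^{-k^2/2}$. Using $(1+n-|J|)(1+|J|)\ge n$, we obtain the basic estimate
$$
\langle\psi f(e^{-X}B_n)\rangle\le C(1+|J|)^{k^2/2}\,n^{-k^2/2}e^{-nE}\,\langle\psi e^{qX}\rangle_q . \tag{2.7}
$$

This order is attained. Take $\psi=1$ and $X=\ell=nh$. The phase in (2.6) is then centered, by (1.7). Rescale $\nu\to\nu/\sqrt n$. By dominated convergence, $n^{k^2/2}$ times the integral, with $e^{q\ell}$ taken out, tends to
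$$
\Gamma(\gamma/2)^k\Big(\frac\pi2\Big)^{k(k-1)/2}\int d\nu\,\prod_{i<j}\nu_{ij}^2\;\exp\Big(-\frac12\sum_{i,j\le k}H_{ij}\nu_i\nu_j\Big)>0 .
$$
Therefore
$$
\langle f(e^{-\ell}B_n)\rangle\asymp n^{-k^2/2}e^{q\ell-nE}\qquad(\ell=nh). \tag{2.8}
$$
This Fourier argument follows the method of Bougerol's local limit theorem on Lie groups [11]. The version (2.7), with an arbitrary insertion $\psi$, is what will let us control the whole history of the blob.

### C. Upper Bound on the Lifetime

From (2.1) we have $\Sigma_1\ge r_0^2Y_1^{-2(d-1)}$ as a quadratic form, and $\Sigma_t\ge M(t,1)\Sigma_1M(t,1)^T$ for $t\ge1$. Put
$$N_n=e^{-\ell}Y_1^{-d}\|M(n,0)\| .$$
For $n\le t\le n+1$ with $n\ge1$, we get $\|\Sigma_t\|^{1/2}/L\ge N_nY_{n+1}^{1-d}$. By (2.3),
$$
V_t\le U_n\equiv\min\{1,\ C(Y_{n+1}^{d-1}/N_n)^\beta\}.
$$

We first show that little is added to $T$ while $N_n$ is large. Denote by ${\cal F}_n$ the history up to time $n$. Let ${\bf e}$ be the unit vector along the longest axis of the image of the unit ball under $M(n,0)$. Then
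$$N_{n+j}\ge N_n|M(n+j,n){\bf e}| .$$
The logarithm of the last factor is a random walk with steps distributed as $\rho_1$. It has exponential moments and the positive drift $h(0)$. Hence $N_n\to\infty$. Moreover, once $\ln N$ enters a unit interval, the expected number of its later visits to that interval is bounded by a constant.

Put $W_j=U_j{\bf 1}\{N_j>K\}$, with $K\ge1$. Summing over the unit intervals above $\ln K$, we find
$$\Big\langle\sum_{j\ge n}W_j\Big|{\cal F}_n\Big\rangle\le CK^{-\beta}.$$
Fix $A>E(q_d)$ and choose $K$ so that $(e^A-1)CK^{-\beta}\le1/2$. We now use Khasminskii's argument [12]. Write $e^{AW_j}\le1+(e^A-1)W_j$ and expand the product over $j$. Since $W_j$ is determined by ${\cal F}_{j+1}$, successive conditioning bounds the term of order $p$ by $2^{-p}$. Thus
$$\Big\langle\exp\Big(A\sum_{j\ge n}W_j\Big)\Big|{\cal F}_n\Big\rangle\le2 .$$

Since $N_1\le1$, there is a last $n$ with $N_n\le K$. For this $n$ we have $T\le n+1+\sum_{j>n}W_j$. Therefore
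$$
\Pr(T>t)\le2\sum_{n\ge1}\Pr(N_n\le K)\,e^{-A(t-n-1)_+}. \tag{2.9}
$$
If $N_n\le K$, then $\|B_n\|\le e^X$ with $X=\ell+\ln K+d\ln Y_1$, so that $f(e^{-X}B_n)\ge e^{-k}$. Estimate (2.7) with $J=\{1\}$ gives
$$\Pr(N_n\le K)\le Cn^{-k^2/2}e^{q\ell-nE}.$$
Because $0<E<A$, the sum (2.9) is dominated by $n$ near $t$, and
$$
\Pr(T>t)\le C\,t^{-k^2/2}e^{q\ell-tE(q)}\qquad\text{for all }t\ge1 . \tag{2.10}
$$

### D. Lower Bound on the Lifetime

So far we have constrained only one material element at one moment. We now show that this constraint alone, with conditional probability bounded away from zero, keeps the whole diffusing blob small during the whole interval.

Let $\ell=nh(q)$, and consider the lost time
$${\cal D}=\int_0^n(1-V_t)\,dt .$$
If $i-1\le s\le i$, $j-1\le t\le j$ and $s\le t$, then $\|M(t,s)\|\le(Y_iY_j)^{d-1}\|R_j\cdots R_i\|$. Equations (2.1) and (2.3) therefore give, for small $\delta$,
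$$
{\cal D}\le C\sum_{1\le i\le j\le n}\left[(Y_iY_j)^{d-1}e^{-\ell}\|R_j\cdots R_i\|\right]^\delta . \tag{2.11}
$$

The diagonal blocks of $R_j\cdots R_i$ are $b[i+1,j]\,b_i$ and $b'[i,j]$. Its off-diagonal block is $\sum_{m=i}^jb[m+1,j]\,v_m\,b'[i,m-1]$. We express the middle of the history through its two ends:
$$
b[m+1,j]=b[j+1,n]^{-1}\,B_n\,b[1,m]^{-1}.
$$
Since $\|b_m\|,\|v_m\|\le Y_m$, this yields
$$
\|R_j\cdots R_i\|\le\|b'[i,j]\|+2\|B_n\|\sum_{m=i}^j\Xi_{imj}, \tag{2.12}
$$
$$
\Xi_{imj}=Y_m\,\|b[1,m]^{-1}\|\,\|b[j+1,n]^{-1}\|\,\|b'[i,m-1]\| .
$$

By (1.7), $h'=\max(x_{k+1},0)$ is smaller than $h$. Apply (2.4) to $b^{-1}$ with $x=-h$ and to $b'$ with $x=h'$, taking $\epsilon=(h-h')/3$. Hölder's inequality then gives, for small $\delta$,
$$
\big\langle[(Y_iY_j)^{d-1}\Xi_{imj}]^\delta\big\rangle_q\le Ce^{-\delta(h-\epsilon)(m+n-j)+\delta(h'+\epsilon)(m-i)}\le Ce^{-\delta\epsilon(m+n-j)},
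$$
$$
\big\langle[(Y_iY_j)^{d-1}e^{-\ell}\|b'[i,j]\|]^\delta\big\rangle_q\le Ce^{-\delta\epsilon n}.
$$
Both functionals are invariant. The first one depends only on the steps $1,\dots,m$ and $j,\dots,n$.

Insert (2.12) into (2.11) and multiply by $f(e^{-\ell}B_n)$. The factor $\|B_n\|$ is absorbed by the inequality
$$(e^{-\ell}\|B\|)^\delta f(e^{-\ell}B)\le Cf(e^{-\ell-1}B).$$
Applying (2.7) to every term, we get
$$
\langle{\cal D}f(e^{-\ell}B_n)\rangle\le Cn^{-k^2/2}e^{q\ell-nE}
\Big[\sum_{i\le m\le j}(2+m+n-j)^{k^2/2}e^{-\delta\epsilon(m+n-j)}+n^{2+k^2/2}e^{-\delta\epsilon n}\Big].
$$
The bracket is bounded uniformly in $n$. Comparison with (2.8) gives
$$\langle{\cal D}f(e^{-\ell}B_n)\rangle\le C_1\langle f(e^{-\ell}B_n)\rangle .$$
By Markov's inequality, the event ${\cal D}\le2C_1$ carries at least half of the weight $f$. Since $f\le1$ and $T\ge n-{\cal D}$,
$$
\Pr(T\ge n-2C_1)\ge c\,n^{-k^2/2}e^{q\ell-nE(q)},\qquad h(q)=\ell/n . \tag{2.13}
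$$

Introduce the convex function
$$\Psi(\tau)=\max_{0\le q\le q_d}[\tau E(q)-q].$$
The maximum is attained at $h(q)=1/\tau$. There $\Psi'=E(q)$ and $\Psi''=-h/(\tau^2E'')>0$. Use (2.10) with this $q$, and (2.13) with $n=\lceil\tau\ell+2C_1+1\rceil$. Since $\Psi'$ is bounded, the two exponents differ by $O(1)$. We conclude that
$$
\Pr(T>\tau\ell)\asymp\ell^{-k^2/2}e^{-\ell\Psi(\tau)}, \tag{2.14}
$$
uniformly when $1/\tau$ stays in a compact subset of $\big(h(q_{k+1}),h(q_k)\big)$.

### E. Probability Distribution Function

Fix $q$ and put $\tau_*=1/h(q)$ and $t_\pm=(\tau_*\pm\eta)\ell$, with $\eta$ small. In the window $t_-\le t\le t_+$ we use (2.14). Outside it we use (2.10), with the two values of $q$ that correspond to the ends of the window. This amounts to replacing $\Psi$ by its tangents there. In the integrals below, the region outside the window is therefore exponentially smaller than the window itself.

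For $P_2z^2/2=E(q)$, the Gaussian average over the pumping gives
$$
\langle e^{z\theta_\Lambda}\rangle=\langle e^{E(q)T}\rangle=1+E(q)\int_0^\infty dt\,e^{E(q)t}\Pr(T>t).
$$
The function $\tau E(q)-\Psi(\tau)$ has a nondegenerate maximum, equal to $q$, at $\tau_*$. The peak has width $\sqrt\ell$ in $t$. This proves (B).

For the PDF we have
$$
{\cal P}(a\ell)=\langle g(T)\rangle=\int_0^\infty dt\,g'(t)\Pr(T>t),\qquad
g(t)=\frac{e^{-a^2\ell^2/2P_2t}}{\sqrt{2\pi P_2t}} .
$$
In the window, $g'\asymp g$. The exponent $a^2/(2P_2\tau)+\Psi(\tau)$ is strictly convex. For $a=a(q)$ its minimum is at $\tau_*$ and equals $2E/h-q=I(a)$. The width $\sqrt\ell$ cancels the factor $t^{-1/2}$ in $g$, and we obtain (1.5). The PDF is even and decreases with the modulus of its argument, and $I$ is continuous. So the logarithmic limit also holds at the points $a_k$. This proves (A).

It remains to prove (C). The conditioned flow has the weight $g(T)/{\cal P}(a\ell)$. By the estimates just made, it is concentrated on $t_-\le T\le t_+$ for any $\eta>0$. Let ${\cal B}$ be the event that one of the normalized logarithms in (C) differs from $x_j$ by more than a given positive number.

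In the instanton ensemble, ${\cal B}$ has probability at most $Ce^{-c\ell}$. To see this, note that the product of the $j$ largest singular values is the norm of the $j$-th exterior power of $R_m\cdots R_1$. That power is a product of i.i.d. triangular matrices, so (2.4) with $x=x_1+\dots+x_j$ controls the upward deviations. The same norm is at least the product of the first $j$ diagonal entries of $R_m\cdots R_1$. Cramér's bound therefore controls the downward deviations.

Now repeat (2.9) for $\Pr({\cal B},T>t_-)$. For $n\ge m$, apply (2.7) with $\psi={\bf 1}_{\cal B}$ and $J=\{1,\dots,n\}$. For $n<m$, drop ${\cal B}$ and use the factor $e^{-(A-E)(t_--n)}$, which is exponentially small when $\eta<(1-\zeta)\tau_*/2$. The result is
$$\Pr({\cal B},T>t_-)\le Ce^{q\ell-Et_--c\ell},$$
with $c>0$ independent of $\eta$. Multiplying by $g(t_+)$, we get at most $Ce^{-\ell[I(a)+c-O(\eta)]}$. For small $\eta$ this is negligible compared with (1.5), which proves (C).

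## III. Instantons of the White-in-time Velocity Field

### A. Arbitrary Dimension

The strain used in [1] is Gaussian, with
$$
\langle\sigma_{\alpha\beta}(t_1)\sigma_{\mu\nu}(t_2)\rangle=D\left[(d+1)\delta_{\alpha\mu}\delta_{\beta\nu}-\delta_{\alpha\nu}\delta_{\beta\mu}-\delta_{\alpha\beta}\delta_{\mu\nu}\right]\delta(t_1-t_2).
$$
The $\rho_j$ are then exactly Gaussian, with means $Dd(d+1-2j)/2$ and covariances $D(d\delta_{ij}-1)$ [13]. Hence
$$
w(\mu)=\frac{Dd}2\sum_j\left[\mu_j^2+(d+1-2j)\mu_j\right]-\frac D2\Big(\sum_j\mu_j\Big)^2 .
$$
Substituting (1.3), we find on the $k$-th interval
$$
E(q)=E_k-\frac{D(d-k)}{2k}\Big(q-\frac{kd}2\Big)^2,\qquad
E_k=\frac{Dd}{24}\left[d^3-(d-k)^3-k\right]. \tag{3.1}
$$
The maximization in (1.4) gives
$$
I(a)=\sqrt{2E_k\left[\frac{a^2}{P_2}+\frac{k}{(d-k)D}\right]}-\frac{kd}2,\qquad a_k\le a\le a_{k+1}. \tag{3.2}
$$
The thresholds follow from (3.1) and $h(q_k)=D(d-k)(d-k+1)/2$. The first one is
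$$
a_2=\frac2{d-2}\sqrt{\frac{P_2}D}\,. \tag{3.3}
$$

For $k=1$, Eq. (3.2) is exactly (1.2). So (1.2) holds for all $a$ in two dimensions, and for $a\le a_2$ in higher dimensions.

For $d\ge3$ and $q>1$, the function $E(q)$ lies strictly above the continuation of its first parabola, since $E''$ increases with $k$. Thus (1.2) overestimates the PDF by a power of ${\rm Pe}$ at every $a>a_2$.

As $a\to\infty$, the slope of $I$ tends to $\sqrt{2E_{d-1}/P_2}$, where $E_{d-1}=Dd^2(d^2-1)/24$. This is the bottom of the spectrum on $SL(d)/SO(d)$, the quantity that appears in [5]. The slope exceeds that of (1.2) by the factor $\sqrt{(d+1)/3}$.

### B. Three Dimensions

Put $\alpha=a\sqrt{D/P_2}$. Then
$$
{\cal P}(a\ell)\asymp
\begin{cases}
\ell^{-1/2}\exp\left\{-\tfrac32\ell\left[\sqrt{1+2\alpha^2}-1\right]\right\},&0<\alpha<2,\\[6pt]
\ell^{-2}\exp\left\{-\ell\left[\sqrt{12+6\alpha^2}-3\right]\right\},&\alpha>2 .
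\end{cases} \tag{3.4}
$$
At $\alpha=2$ both exponents equal $3\ell$ and have equal slopes, while $d^2I/d\alpha^2$ jumps from $1/9$ to $1/3$. Below the transition, the backward deformation has a single fastest direction. Above it, the stretching rates are $(h,h,-2h)$ with $h=D\sqrt{6/(\alpha^2+2)}$, so the blob is an axially symmetric pancake at the level of these rates.

### C. Discussion

Formula (1.2) describes the cost of slowing down one material line. Because the flow is incompressible, slowing the fastest direction speeds up the next one. At $q=1$ the second direction catches up, and from then on a material plane has to be restrained. The same event repeats at $q=3,6,\dots$, until $d-1$ directions are restrained together. In [1] the PDF is obtained by continuing the generating function from real to imaginary arguments. Statement (B) shows that, for $d\ge3$, this continuation is legitimate only up to $q=1$.

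The transition values of $q$ are fixed by the permutation symmetry of $w$, and so they are the same for all the flows considered. The symmetry also fixes the intercept of the asymptote. Indeed, (1.4) gives
$$
I(a)=a\sqrt{2E(q_d)/P_2}-\frac{d(d-1)}2+o(1),\qquad a\to\infty ,
$$
in which only the slope depends on the flow.

The prefactor is universal as well. In (2.6), each of the $k$ restrained directions contributes $\ell^{-1/2}$. Each of the $k(k-1)/2$ pairs of them contributes $\ell^{-1}$, which reflects the repulsion of nearly equal singular values. A Gaussian integration around a nondegenerate saddle point would miss the second contribution.

We have not computed the bounded factor in (1.5), and at the transition points we have found only the exponential order. The results concern the limit ${\rm Pe}\to\infty$ at fixed $a$, for a velocity that is linear in space and renews in time. They make no statement about the Navier–Stokes instantons also discussed in [1].

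## References

1. G. Falkovich, I. Kolokolov, V. Lebedev and A. Migdal, Phys. Rev. E **54**, 4896 (1996).
2. B. I. Shraiman and E. D. Siggia, Phys. Rev. E **49**, 2912 (1994).
3. M. Chertkov, A. Gamba and I. Kolokolov, Phys. Lett. A **192**, 435 (1994).
4. M. Chertkov, G. Falkovich, I. Kolokolov and V. Lebedev, Phys. Rev. E **51**, 5609 (1995).
5. D. Bernard, K. Gawędzki and A. Kupiainen, J. Stat. Phys. **90**, 519 (1998); cond-mat/9706035.
6. E. Balkovsky and A. Fouxon, Phys. Rev. E **60**, 4164 (1999); chao-dyn/9905020.
7. S. Helgason, *Groups and Geometric Analysis* (Academic Press, 1984), Ch. IV; J. Faraut and A. Korányi, *Analysis on Symmetric Cones* (Oxford, 1994), Ch. XIV.
8. B. Kostant, Ann. Sci. École Norm. Sup. (4) **6**, 413 (1973).
9. A. S. Il'yn, A. V. Kopyev, V. A. Sirota and K. P. Zybin, arXiv:2212.10253; V. A. Sirota, A. S. Il'yn, A. V. Kopyev and K. P. Zybin, arXiv:2311.05343.
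10. C. M. Newman, Commun. Math. Phys. **103**, 121 (1986).
11. P. Bougerol, Ann. Sci. École Norm. Sup. (4) **14**, 403 (1981).
12. R. Z. Khasminskii, Theory Probab. Appl. **4**, 309 (1959).
13. A. Gamba and I. V. Kolokolov, cond-mat/9610192; R. Chetrite, J.-Y. Delannoy and K. Gawędzki, nlin/0606015, Sec. III E.
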